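# The Semi-Deterministic Broadcast Channel with Many Receivers and Rate-Limited Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract**—A broadcast channel with one noisy output and any number $K$ of deterministic outputs is studied. For $K=1$, Goldfeld, Permuter and Kramer found the capacity region when the deterministic decoder has a rate-limited link to the noisy one. We extend their formula to every $K$ and determine exactly when the extension is tight. Give the noisy decoder weight $\lambda_0>0$ and its helper weight $\lambda_1$. The formula yields the weighted sum-capacity of every channel if and only if no other weight exceeds $\min\{\lambda_0,\lambda_1\}$. In particular, the sum-capacity is found for all $K$. For all other weights, an explicit two-letter scheme beats the formula on some channel. When the cooperation takes place among the deterministic decoders, we obtain the entire capacity region, for any topology, any number of rounds, and a state known noncausally to the encoder. Finally, the exact strong converse exponent is derived for the original two-receiver problem and for the stateless conferencing problem.

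## I. Introduction

A few bits exchanged between receivers can enlarge the capacity region of a broadcast channel (BC), but the exact gain is rarely known. Dabora and Servetto [2] determined it for physically degraded channels. Goldfeld, Permuter and Kramer [1] determined it for the two-receiver semi-deterministic (SD) BC with a link from the deterministic decoder to the noisy one. That problem is equivalent to a special case of the relay-BC solved by Liang and Kramer [3]. Later two-receiver results include those of Farsani and Yu [4], under a different notion of semi-determinism, and of Le Gouic, Steinberg and Wigger [5].

Without cooperation, the two-receiver SD-BC was solved by Marton [6] and by Gelfand and Pinsker [7]. Lapidoth and Wang [8] added a state. For more receivers, results are known for fully deterministic channels and networks [9], [10], and for certain three-receiver channels with ordered outputs [11]. We know of no earlier solution for several deterministic outputs and an arbitrary noisy one, even without state or cooperation. For the general BC, Marton's region is now known to be suboptimal [12]. The general characterizations in [13] and [14] come without cardinality bounds, whereas every formula below is a finite-dimensional optimization.

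This work goes beyond the capacity theorem of [1] in three ways. Theorem 1 allows any number of deterministic receivers. The natural conjecture is that the extended formula gives the whole capacity region. We disprove this, and identify exactly the supporting directions in which it is always tight. Theorem 2 gives the whole region when the links connect the deterministic decoders. Theorem 3 replaces the weak converse of [1] by the exact exponent of the probability of correct decoding at all rates.

The difficulty in the converses is that each set of deterministic receivers calls for its own auxiliary random variable, while the coding scheme has only one. Lapidoth and Wang [8] faced two such candidates and showed that one of them always serves. We show that any nested family of candidates can be replaced by a single random mixture, found by solving a matrix game. Randomized, code-dependent auxiliaries were used for another purpose in [1].

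Section II defines the problems and Section III states the results. Section IV constructs the auxiliaries, Section V treats special cases, and Section VI concludes. The theorems are proved in the appendices.

## II. Preliminaries and Problem Definitions

All alphabets are finite and logarithms are to base 2. Let $[k]=\{1,\dots,k\}$ and $[x]^+=\max\{x,0\}$. For an index set $A$, $Y_A$ and $M_A$ are tuples of random variables, while for a real vector $R$ we write $R_A=\sum_{k\in A}R_k$. For a compact set $\mathcal R$, put $h(\mathcal R,\lambda)=\max_{R\in\mathcal R}\lambda\cdot R$.

### A. SD-BCs with Cooperating Decoders

The state $S^n$ is i.i.d. with law $Q_S$ and is known noncausally to the encoder. Decoder $k\in[K]$ observes $Y_k=f_k(X,S)$. Decoder 0 observes the output $Z$ of a memoryless channel $W(z|x,s)$.

**Definition 1 (Code).** The messages $M=(M_0,\dots,M_K)$ are independent of each other and of $S^n$, and $M_k$ is uniform on $\lceil 2^{nR_k}\rceil$ values. The encoder maps $(M,S^n)$ to $X^n$. The decoders then cooperate in one of two ways.

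1. *Link model.* The state is constant. Decoder 1 sends Decoder 0 a function $J$ of $Y_1^n$ that takes at most $2^{nC}$ values.
2. *Conference model.* Decoders $1,\dots,K$ exchange fixed-length messages over finitely many rounds. Each message depends on the sender's output and on what it has received so far. At most $nC_{jk}$ bits in total pass from $j$ to $k$.

Decoder $k$ then forms an estimate $\hat M_k$ from everything it has received.

**Definition 2 (Capacity Region).** A vector $R=(R_0,\dots,R_K)$ is achievable if some sequence of codes has $\mathbb P(\hat M\ne M)\to0$. The closures of the achievable sets in the two models are $\mathcal C_{\rm link}$ and $\mathcal C_{\rm conf}$.

For $A\subseteq[K]$, let $T_A=(S,Y_A)$ and $c(A)=\sum_{j\in[K]\setminus A,\;k\in A}C_{jk}$. We consider probability mass functions (PMFs) $P$ of $(U,V,X,S,Z)$ in which $S\sim Q_S$ and **$V$ is a function of $U$**. Such a PMF is *admissible* if $P(z|u,x,s)=W(z|x,s)$. Define

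$$g_A(U)=I(U;Z)+H(T_A|U)-H(S)=H(U,Y_A|S)-H(U|Z),\tag{1}$$

$$\Gamma=I(V;Y_1)-I(V;Z),\qquad \gamma=\min\{C,\Gamma\}.\tag{2}$$

### B. Cited Results

**Fact 1 (Random Binning [15, Theorem 1]).** Let $(O_1,\dots,O_q,S)$ be a memoryless source, and bin each $O_j^n$ uniformly and independently at rate $r_j$. Suppose $r_A<H(O_A|S)$ for every nonempty $A\subseteq[q]$. Then the joint law of $S^n$ and the bin indices approaches $Q_S^n$ times the uniform law, in expected total variation.

**Fact 2 (Submodular Polyhedra [16, Ch. 44]).** Let $\rho$ be submodular with $\rho(\emptyset)=0$, and let $\mathcal E(\rho)=\{x: x_{\mathcal B}\le\rho(\mathcal B)\text{ for all }\mathcal B\}$.

- (a) For $\lambda\ge0$, $\max_{x\in\mathcal E(\rho)}\lambda\cdot x=\int_0^\infty\rho(\{k:\lambda_k>\theta\})\,d\theta$.
- (b) Every point of $\mathcal E(\rho)$ is dominated by a *base*, that is, a point of $\mathcal E(\rho)$ whose coordinates sum to the value of $\rho$ on the ground set.
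- (c) For two such functions, $\mathcal E(\rho_1+\rho_2)=\mathcal E(\rho_1)+\mathcal E(\rho_2)$.

**Fact 3 (Gale's Theorem [16, Ch. 11]).** If $y_{[K]}=0$ and $y_A\le c(A)$ for all $A$, then some flow within the capacities $C_{jk}$ has net inflow $y_k$ at each node $k$.

## III. Main Results

For the link model, let $\mathcal R_{\rm link}(P)$ be the set of $R\in\mathbb R_+^{K+1}$ that satisfy the following for all $A\subseteq[K]$. If $1\notin A$,

$$R_A\le H(Y_A)-\big[I(V;Y_A)-\max\{I(V;Y_1),\,I(V;Z)+C\}\big]^+,\tag{3a}$$

$$R_0+R_A\le g_A(U)+C.\tag{3b}$$

If $1\in A$,

$$R_A\le H(Y_A)-I(V;Y_A|Y_1),\tag{3c}$$

$$R_0+R_A\le g_A(U)+\gamma.\tag{3d}$$

Let $\mathcal R_{\rm link}$ be the union of these sets over all admissible $P$.

**Theorem 1 (Link to the Noisy Decoder).** *We have $\mathcal R_{\rm link}\subseteq\mathcal C_{\rm link}$. Moreover, for $\lambda\in\mathbb R_+^{K+1}$ with $\lambda_0>0$, the equality $h(\mathcal C_{\rm link},\lambda)=h(\mathcal R_{\rm link},\lambda)$ holds for every channel and every $C\ge0$ if and only if*

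$$\lambda_k\le\min\{\lambda_0,\lambda_1\}\quad\text{for all }k\ge2.\tag{4}$$

The proof is in Appendix A.

**Remark 1.** For $K=1$, condition (4) is empty and (3) is the region of [1]; see Section V-C.

For the conference model, let $\mathcal R_{\rm conf}(P)$ be the set of $R\in\mathbb R_+^{K+1}$ such that, for all $A\subseteq[K]$,

$$R_A\le H(Y_A|S)+c(A),\tag{5a}$$

$$R_0+R_A\le I(U;Z)-I(U;S)+H(Y_A|U,S)+c(A).\tag{5b}$$

The right side of (5b) equals $g_A(U)+c(A)$.

**Theorem 2 (Capacity Region with Conferencing).** *For every $K$, every state law and all capacities $C_{jk}$, the region $\mathcal C_{\rm conf}$ is the union of $\mathcal R_{\rm conf}(P)$ over all admissible $P$.*

The proof is in Appendix B.

**Remark 2.** The proof shows that routing decoded bits is an optimal conference protocol. Also, replacing $Y_k$ by $(Y_k,S)$ leaves (5) unchanged, so the deterministic decoders gain nothing from knowing the state.

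For a stateless channel and a PMF $P$ that need not be admissible, define

$$D(P)=\mathbb E_P\log\frac{P(Z|U,X)}{W(Z|X)}.\tag{6}$$

Let $p_n(R)$ be the largest value of $\mathbb P(\hat M=M)$ over codes of length $n$ and rates $R$.

**Theorem 3 (Exact Strong Converse Exponent).** *Consider either the link model with $K=1$ or the stateless conference model with any $K$. Let $\mathcal R(P)$ be given by (3) or (5), respectively, and put*

$$E(R)=\min\Big\{D(P)+\sum_{k=0}^K(R_k-r_k)\;:\;r\in\mathcal R(P),\ r\le R\Big\},\tag{7}$$

*where the minimum is over $r$ and over all $P$, admissible or not. For every $R\ge0$,*

$$p_n(R)\le2^{-nE(R)}\ \text{ for all }n,\qquad \lim_{n\to\infty}-\tfrac1n\log p_n(R)=E(R).$$

*Furthermore, $E(R)>0$ exactly when $R$ is outside the capacity region.*

The proof is in Appendix C.

**Remark 3 (Cardinalities).** In all three theorems one may take $|\mathcal V|\le\kappa$ and $|\mathcal U|\le\kappa^2$, where $\kappa=|\mathcal X||\mathcal S||\mathcal Z|+2^{K+2}$. Every expression is determined by the law of $(X,S,Z)$ and the $2^{K+1}+3$ numbers $H(T_A|V)$, $H(T_A|U)$, $H(Z|V)$, $H(Z|U)$ and $H(Z|U,X)$. Carathéodory's theorem, applied first to $V$ and then to $U$ given each value of $V$, preserves these and preserves admissibility. Hence the unions are closed and the extrema are attained.

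## IV. Choice of the Auxiliary Random Variables

All our converses rest on the following lemma. Its case $q=2$ is the observation of Lapidoth and Wang [8].

**Lemma 1 (One Auxiliary for a Chain).** *Let $Z,T_1,\dots,T_q,U_1,\dots,U_q$ be jointly distributed. Suppose that, for each $j<q$, $T_j$ is a function of $T_{j+1}$ and $U_j$ is a function of $U_{j+1}$. Then there is an independent random index $\Theta\in[q]$ such that $U=(\Theta,U_\Theta)$ satisfies*

$$I(U;Z)+H(T_j|U)\ge I(U_j;Z)+H(T_j|U_j)\quad\text{for all }j\in[q].\tag{8}$$

*Proof.* Define a $q\times q$ matrix with zero diagonal by

$$\Lambda_{jl}=I(U_l;Z)+H(T_j|U_l)-I(U_j;Z)-H(T_j|U_j).$$

For $j<l$, the nesting gives

$$\Lambda_{jl}+\Lambda_{lj}=H(T_l|T_j,U_j)-H(T_l|T_j,U_l)\ge0.$$

Thus $w^{\mathsf T}\Lambda w\ge0$ for every probability vector $w$, and so $\min_w\max_\pi w^{\mathsf T}\Lambda\pi\ge0$. By the minimax theorem, some probability vector $\pi$ has $(\Lambda\pi)_j\ge0$ for all $j$. With $\Theta\sim\pi$, this is (8). ∎

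Now fix a code. Let $(M,S^n,Z^n)$ have *any* law under which $S^n\sim Q_S^n$ is independent of $M$, and let the code determine all other variables. Let $\tau$ be independent and uniform on $[n]$. Put $(X,S,Z)=(X_\tau,S_\tau,Z_\tau)$ and $\epsilon=\frac1n\sum_kH(M_k|\hat M_k)$.

**Lemma 2 (Single-Letter Bounds).** *In the link model there are $U$ and a function $V$ of $U$ such that*

$$\begin{aligned}
\tfrac1nH(M_1)&\le H(Y_1)+\epsilon,\\
\tfrac1nH(M_0)&\le I(U;Z)+C+\epsilon,\\
\tfrac1nH(M_0,M_{[k]})&\le g_{[k]}(U)+\gamma+\epsilon,\qquad k\in[K].
\end{aligned}\tag{9}$$

*In the conference model, for every chain $A_1\subset\dots\subset A_q\subseteq[K]$ there is a $U$ such that*

$$\begin{aligned}
\tfrac1nH(M_A)&\le H(Y_A|S)+c(A)+\epsilon, &&A\subseteq[K],\\
\tfrac1nH(M_0,M_{A_j})&\le g_{A_j}(U)+c(A_j)+\epsilon, &&j\in[q].
\end{aligned}\tag{10}$$

*In both cases $(U,X,S)$ is a function of $(\Theta,\tau,M,S^n,Z^{\tau-1})$, where $\Theta$ is an independent index.*

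*Proof.* For a random variable $G$ independent of $\tau$, write $U[G,A]=(\tau,G,Z^{\tau-1},T_{A,\tau+1}^n)$. As in the telescoping identities used in [1], the differences

$$H(Z^{i-1},T_{A,i}^n|G)-H(Z^i,T_{A,i+1}^n|G),\qquad i\in[n],$$

sum to $H(T_A^n|G)-H(Z^n|G)$. By the chain rule, their sum also equals $n\big[H(T_A|U[G,A])-H(Z|U[G,A])\big]$. With $\Delta=nH(Z)-H(Z^n)\ge0$, we obtain

$$I(G;Z^n)+H(T_A^n|G)-nH(S)=n\,g_A(U[G,A])-\Delta.\tag{11}$$

Along a chain, both $T_{A_j}$ and $U[G,A_j]$ are nested. Lemma 1 therefore gives a single $U$ with

$$I(G;Z^n)+H(T_{A_j}^n|G)-nH(S)\le n\,g_{A_j}(U)-\Delta\quad\text{for all }j.\tag{12}$$

*Conference model.* The estimates $\hat M_A$ are determined by $Y_A^n$ and the conference messages that enter $A$. Those messages have entropy at most $nc(A)$. Since $M$ is independent of $S^n$,

$$\begin{aligned}
H(M_A)&\le H(Y_A^n|S^n)+nc(A)+n\epsilon,\\
H(M_0,M_A)&\le I(M_0;Z^n)+H(Y_A^n|M_0,S^n)+nc(A)+n\epsilon.
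\end{aligned}$$

We have $H(Y_A^n|S^n)\le nH(Y_A|S)$ and $H(Y_A^n|M_0,S^n)=H(T_A^n|M_0)-nH(S)$. So (12) with $G=M_0$ proves (10).

*Link model.* Apply (12) with $G=(M_0,J)$ and the chain $[1]\subset\dots\subset[K]$. Then $V=U[J,\{1\}]$ is a function of $U$, and

$$H(J|Z^n)\overset{(a)}=H(Y_1^n)-H(Y_1^n|J)-I(J;Z^n)\overset{(b)}\le n\Gamma+\Delta.$$

Here (a) holds because $J$ is a function of $Y_1^n$, and (b) uses (11) with $G=J$ and $H(Y_1^n)\le nH(Y_1)$. Since also $H(J|Z^n)\le nC$, we get $H(J|Z^n)\le n\gamma+\Delta$. Consequently,

$$\begin{aligned}
H(M_0,M_{[k]})&\le H(G,Y_{[k]}^n)+H(M_{[k]}|Y_{[k]}^n)\\
&\le H(J|Z^n)+I(G;Z^n)+H(Y_{[k]}^n|G)+n\epsilon\\
&\le n\big(g_{[k]}(U)+\gamma+\epsilon\big).
\end{aligned}$$

Next, $H(M_0)\le I(G;Z^n)+nC+n\epsilon$, and $I(G;Z^n)\le nI(U;Z)$ because $U$ contains $(\tau,G,Z^{\tau-1})$. Finally, $H(M_1)\le H(Y_1^n)+n\epsilon$. ∎

Under the law induced by the channel, the PMF in Lemma 2 is admissible, by memorylessness. For a reliable sequence of codes, $\epsilon\to0$ by Fano's inequality. By Remark 3 we may pass to a convergent subsequence of PMFs. Thus **every achievable $R$ satisfies (9), or (10) for any given chain, with rates on the left, $\epsilon=0$, and an admissible PMF.**

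## V. Special Cases

### A. Sum-Capacity with a Link

**Corollary 1.** *For every $K$ and $C$, the sum-capacity of the link model is the maximum over admissible PMFs of*

$$H(Y_1,\dots,Y_K|U)+I(U;Z|V)+\min\{I(V;Y_1),\,I(V;Z)+C\}.$$

*Proof.* The expression equals $g_{[K]}(U)+\gamma$. The upper bound is (9). The vector $R'$ of Appendix A-B, constructed from $R_0=R_1=0$, attains it. ∎

### B. SD-BCs without Cooperation

**Corollary 2.** *Without state or cooperation, the capacity region is the union over $P_{U,X}$ of the vectors $R\ge0$ that satisfy*

$$R_A\le H(Y_A),\qquad R_0+R_A\le I(U;Z)+H(Y_A|U),\qquad A\subseteq[K].$$

This is Theorem 2 with $c=0$ and constant $S$. It extends [6], [7] to any number of deterministic receivers. Keeping the state extends [8] in the same way.

### C. Two Receivers

For $K=1$, (3) reduces to $R_1\le a_1$, $R_0\le a_0$ and $R_0+R_1\le a_{01}$, where

$$a_1=H(Y_1),\qquad a_0=I(U;Z)+C,$$

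$$a_{01}=g_{\{1\}}(U)+\gamma=H(Y_1|U)+I(U;Z|V)+\min\{I(V;Y_1),\,I(V;Z)+C\}.\tag{13}$$

This is the region of [1], whose $Y_2$, $R_2$, $R_{12}$ and $(V,U)$ are our $Z$, $R_0$, $C$ and $U$. Since $0\le a_{01}\le a_0+a_1$, minimizing over $r$ in (7) gives the following.

**Corollary 3.** *For the channel of [1], the optimal probability of correct decoding has exponent*

$$\min_P\Big\{D(P)+\max\{0,\ R_1-a_1,\ R_0-a_0,\ R_0+R_1-a_{01}\}\Big\}.$$

## VI. Summary and Concluding Remarks

The capacity formula of [1] extends to any number of deterministic receivers precisely in the directions (4). With cooperation among the deterministic decoders, the whole region has a single-letter form. For the original problem, the correct-decoding exponent is now known at all rates.

Two questions remain open. We have not determined $\mathcal C_{\rm link}$ in directions that violate (4); our examples refute formula (3), not every possible formula. We have also not treated links that leave the noisy decoder.

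## Appendix A: Proof of Theorem 1

### A. Achievability

As in [1], the link carries a bin index of a layer $V^n$ that Decoders 0 and 1 both recover. We implement this by the random binning method of [15]. The state is kept in the description for later use.

Fix an admissible $P$ and $R\in\mathcal R_{\rm link}(P)$. Assume first that $C$, $R_0$ and $H(Y_1)$ are positive. Appending the same independent uniform variable to $U$ and $V$ does not change (3), so we may assume $H(V|Z)\ge C$. Put

$$a=\min\{H(V|Y_1),\,H(V|Z)-C\}\ge0.$$

Delete every receiver $k\ge2$ with $R_k=0$, replace $R$ by $(1-\eta)R$ for a small $\eta>0$, and let $\delta>0$ be smaller still.

**Codebook Generation:** Assign independent uniform bin indices as follows.

| Sequence | Indices and their rates |
|---|---|
| $V^n$ | $F_V$ at rate $a$; $J$ at rate $C$ |
| $(V^n,Y_1^n)$ | $M_1$ at rate $R_1$; $F_1$ at rate $H(V\mid Y_1)-a+\delta$ |
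| $U^n$ | $M_0$ at rate $R_0$; $F_0$ at rate $H(U\mid Z)-C-a+\delta$ |
| $Y_k^n$, $k\ge2$ | $M_k$ at rate $R_k$ |

In the *source model*, all sequences are i.i.d. according to $P$ and the indices are computed from them. In the actual code, $F=(F_V,F_1,F_0)$ is uniform and known to all terminals.

**Encoding:** Given $(M,F,S^n)$, draw $(U^n,X^n)$ from its conditional law in the source model, or arbitrarily if that law is undefined. Send $X^n$.

**Decoding and Cooperation:** Decoder $k\ge2$ computes the bin index of $Y_k^n$. Decoder 1 finds the unique $v^n$ that is jointly typical with $Y_1^n$ and consistent with $(F_V,F_1)$. It then computes $M_1$ and sends $J$. Decoder 0 finds the unique $u^n$ that is jointly typical with $Z^n$ and consistent with $(F_V,J,F_0)$, and computes $M_0$.

**Analysis:** The rates of $(F_V,F_1)$, of $F_0$, and of $(F_V,J,F_0)$ exceed $H(V|Y_1)$, $H(U|V,Z)$ and $H(U|Z)$, respectively. By the Slepian–Wolf union bound, the error probability vanishes in the source model.

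Apply Fact 1 to all indices except $J$. Adding $V^n$ to a set of sequences that contains $U^n$ or $(V^n,Y_1^n)$ does not change its entropy. So it suffices that, for $1\notin A$,

$$R_A<H(Y_A)\ \ (A\neq\emptyset),\qquad R_A<H(V,Y_A)-a,\qquad R_0+R_A+\delta<g_A(U)+C,$$

and that, for $1\in A$,

$$R_A+\delta<H(V,Y_A)-H(V|Y_1),\qquad R_0+R_A+2\delta<g_A(U)+\gamma.$$

Up to $\delta$, these are the strict forms of (3). Each one that contains a positive message rate holds because of the factor $1-\eta$. The only others are $a<H(V)$ and $\delta<H(Y_1)$, which hold because $C>0$ and $H(Y_1)>0$.

The actual code and the source model share the same conditional law given $(M,F,S^n)$. Their expected total variation distance therefore vanishes. Fixing the binning, $F$ and the encoder's randomness gives reliable deterministic codes. Any event of probability $1-o(1)$ in the source model may be included in the success event before these are fixed.

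**The scheme without cooperation:** Delete $V$, $F_V$, $F_1$, $J$ and all receivers of rate zero, and give $F_0$ the rate $H(U|Z)+\delta$. The same argument, now with a state, achieves every $R\ge0$ with

$$R_A\le H(Y_A|S),\qquad R_0+R_A\le g_A(U),\qquad A\subseteq[K].\tag{14}$$

This covers the excluded cases. If $C=0$, then (3) implies (14). If $R_0=0$, then (14) holds with constant $U$. If $H(Y_1)=0$, then $\gamma\le0$, and (3d) for $A\cup\{1\}$ gives the second bound in (14).

### B. Converse under Condition (4)

Relabel so that $\lambda_2\ge\dots\ge\lambda_K$, and set $\lambda_{K+1}=0$. Let $R$ be achievable, and take the admissible PMF for which $R$ satisfies (9) with $\epsilon=0$.

In the notation of (13), $a_{01}\le a_0+a_1$. Hence we can choose $R_0'\in[R_0,a_0]$ and $R_1'\in[R_1,a_1]$ with $R_0'+R_1'=a_{01}$. For $k\ge2$ put $R_k'=H(Y_k|U,Y_{[k-1]})$.

For $1\notin A$, the chain rule gives $R_A'\le H(Y_A|U,Y_1)$. It follows that

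$$\begin{aligned}
R'_A&\le H(Y_A|V), & R_0'+R_A'&\le g_A(U)+C,\\
R_1'+R_A'&\le H(Y_1)+H(Y_A|V,Y_1), & R_0'+R_1'+R_A'&\le g_{A\cup\{1\}}(U)+\gamma.
\end{aligned}$$

These imply (3a)–(3d), so $R'\in\mathcal R_{\rm link}$. Moreover, $R_0'+R_{[k]}'=g_{[k]}(U)+\gamma\ge R_0+R_{[k]}$ for every $k$. By (4), all coefficients in

$$\lambda\cdot R=(\lambda_0-\lambda_2)R_0+(\lambda_1-\lambda_2)R_1+\sum_{k=2}^K(\lambda_k-\lambda_{k+1})(R_0+R_{[k]})$$

are nonnegative. Thus $\lambda\cdot R\le\lambda\cdot R'\le h(\mathcal R_{\rm link},\lambda)$.

### C. A Noisy Output for the Counterexamples

Suppose (4) fails. Relabel so that it fails at $k=2$, make $Y_3,\dots,Y_K$ constant, and normalize $\lambda_0=1$. Then either $\lambda_2>1$, or $\lambda_1<\lambda_2\le1$.

In each case we apply the achievability result to two channel uses, with link rate $2C$, and halve the rates. Testing a region against its two-letter version follows [17], [12]. Primes denote the second channel use.

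Both examples use additive secret sharing. The input is $X=(N,B)$, where $B=(B_0,\dots,B_\ell)$ consists of $\ell+1$ shares in $\mathbb F_2^t$. The deterministic outputs depend only on $N$ and $\Xi=\sum_jB_j$. With probability $z$, the output $Z$ shows all shares. Otherwise one uniformly chosen share is replaced by an erasure symbol.

If $B$ is uniform, then $I(B;Z)=\iota$, where $\iota=\ell t+zt$. In that case, given an erasure, $\Xi$ is uniform and independent of $Z$.

Every admissible PMF satisfies

$$I(V;Z)\ge zI(V;\Xi),\tag{15}$$

$$I(U;Z|V)\le\ell t+zH(\Xi|V)-H(\Xi|U)+\frac t{\ell+1}.\tag{16}$$

Inequality (15) holds because $Z$ reveals $\Xi$ with probability $z$. For (16), write $I(U;Z|V)=I(B;Z|V)-I(B;Z|U)$. The first term is at most $z(\ell t+H(\Xi|V))+(1-z)\ell t$. For the second, Han's inequality gives

$$I(B;Z|U)\ge\frac1{\ell+1}\sum_{j=0}^{\ell}H\big((B_i)_{i\ne j}\,\big|\,U\big)\ge\frac{\ell}{\ell+1}H(B|U)\ge H(\Xi|U)-\frac t{\ell+1}.$$

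Bound (16) also holds with $V$ replaced by a constant.

### D. The Case $\lambda_2>\lambda_0=1$

Put $\alpha=[\lambda_1-\lambda_2]^+$ and $\beta=\lambda_2-1>0$. Take $t=3$, $\Xi=(\xi_0,\xi_1,\xi_2)$ and $N\in\{0,1,2\}$. Define

$$Y_1=\begin{cases}(N,\xi_0,\xi_N),&N\in\{1,2\},\\0,&N=0,\end{cases}\qquad Y_2=(Y_1,\xi_0).$$

For a law $\nu$ on $\{0,1,2\}$, let

$$\psi(\nu)=(1+\alpha+\beta)H(\nu)+2(\alpha+\beta)(\nu_1+\nu_2)+\beta\nu_0.$$

This strictly concave function has a unique maximizer, which is interior. By symmetry it has the form $\nu^*=(1-2z,z,z)$ with $0<z<1/2$. Use this $z$ in the channel, and set

$$C=z^2/2,\qquad \Omega=\iota+\psi(\nu^*)+C.$$

**Two letters achieve $\Omega$.** Let $N,N'\sim\nu^*$ and let $B,B'$ be uniform, all independent. Take $U=(B,B')$ and

$$V=(\xi_0+\xi_1'+\xi_2',\ \ \xi_1+\xi_1',\ \ \xi_2+\xi_0'+\xi_1').$$

The table lists the seven nonzero linear functionals of $V$. Its last column gives the values of $(N,N')$ for which the functional can be computed from $(Y_1,Y_1')$. That column is the same for $(Y_2,Y_2')$.

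| Part in $\Xi$ | Part in $\Xi'$ | $(N,N')$ |
|---|---|---|
| $\xi_1$ | $\xi_1'$ | $(1,1)$ |
| $\xi_0+\xi_1$ | $\xi_2'$ | $(1,2)$ |
| $\xi_2$ | $\xi_0'+\xi_1'$ | $(2,1)$ |
| $\xi_0+\xi_2$ | $\xi_0'+\xi_2'$ | $(2,2)$ |
| $\xi_0$ | $\xi_1'+\xi_2'$ | none |
| $\xi_1+\xi_2$ | $\xi_0'$ | none |
| $\xi_0+\xi_1+\xi_2$ | $\xi_0'+\xi_1'+\xi_2'$ | none |

The mutual information between two linear images of a uniform binary vector is the dimension of their common space of functionals. Hence

$$I(V;Y_1,Y_1')=I(V;Y_2,Y_2')=4z^2.$$

The pair $(Z,Z')$ reveals $V$ if neither letter has an erasure, and reveals nothing about it otherwise. So $I(V;Z,Z')=3z^2$, and the two-letter value of $\Gamma$ is $z^2=2C$.

The subtracted terms in (3a) and (3c) vanish. Also, $g_A(U)=2(\iota+H(N))$ for every nonempty $A\subseteq\{1,2\}$. Choose $R_1=H(Y_1)$ if $\lambda_1\ge\lambda_2$, and $R_1=0$ otherwise. Choose

$$R_2=H(Y_2)-R_1,\qquad R_0=\iota+H(N)-H(Y_2)+C.$$

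These rates are nonnegative for $\ell\ge1$, and $2R$ satisfies the two-letter form of (3). Finally,

$$\lambda\cdot R=\alpha H(Y_1)+\beta H(Y_2)+\iota+H(N)+C=\Omega.$$

**One letter does not.** Let $R\in\mathcal R_{\rm link}(P)$ with $P$ admissible. Then

$$\begin{aligned}
\lambda\cdot R&\le\alpha R_1+\beta(R_1+R_2)+(R_0+R_1+R_2)\\
&\le\alpha H(Y_1)+\beta\big[H(Y_2)-I(V;Y_2|Y_1)\big]+I(U;Z)+H(Y_2|U)+\gamma.
\end{aligned}$$

Let $\nu$ be the law of $N$. We have

$$H(Y_1)\le H(\nu)+2(\nu_1+\nu_2),\qquad H(Y_2)\le H(\nu)+2(\nu_1+\nu_2)+\nu_0,$$

and $H(Y_2|U)\le H(\Xi|U)+H(N|V,\Xi)$. Using (16) with constant $V$, we obtain

$$\begin{aligned}
\lambda\cdot R\le\Omega+\frac3{\ell+1}-\Big\{&[\psi(\nu^*)-\psi(\nu)]+z[3-H(\Xi)]+I(N;V,\Xi)\\
&+\beta I(V;Y_2|Y_1)+[C-\Gamma]^+\Big\}.
\end{aligned}$$

Suppose $h(\mathcal R_{\rm link},\lambda)\ge\Omega$ for infinitely many $\ell$. For maximizing PMFs along that sequence, all five nonnegative terms in braces tend to zero.

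In particular $\nu\to\nu^*$. By Pinsker's inequality, $N$ can be coupled to some $\bar N\sim\nu^*$, independent of $(V,\Xi)$, with $\mathbb P(N\ne\bar N)\to0$. By Fano's inequality, replacing $N$ by $\bar N$ changes $I(V;Y_1)$ and $I(V;Y_2)$ by $o(1)$. Therefore

$$I(V;Y_1)=z\big[I(V;\xi_0,\xi_1)+I(V;\xi_0,\xi_2)\big]+o(1),$$

$$I(V;Y_2|Y_1)=(1-2z)I(V;\xi_0)+o(1).$$

The second relation forces $I(V;\xi_0)\to0$. Submodularity of entropy and $H(\Xi)\to3$ then give

$$I(V;\xi_0,\xi_1)+I(V;\xi_0,\xi_2)\le4-H(\Xi|V)-H(\xi_0|V)=I(V;\Xi)+o(1).$$

With (15), this yields $\Gamma\le o(1)$. That contradicts $[C-\Gamma]^+\to0$, since $C>0$ does not depend on $\ell$. Hence $h(\mathcal R_{\rm link},\lambda)<\Omega\le h(\mathcal C_{\rm link},\lambda)$ for all large $\ell$.

### E. The Case $\lambda_1<\lambda_2\le\lambda_0=1$

Put $\mu=(\lambda_1+\lambda_2)/2>0$ and $\beta=\lambda_2-\mu>0$. Fix an integer $d\ge2\mu/\beta$ and an even integer $m$ with

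$$\mu m/4>d/2+2.\tag{17}$$

Let $\mathbb F=\mathbb F_{2^m}$. Take $t=\ell=2m$ and $z=1/2$, and write $\Xi=(x,y)\in\mathbb F^2$. For $N\in\mathbb F^d$, define

$$\phi_N(x)=\sum_{i=1}^dN_i\,x^{2^{i-1}}.$$

These are the linearized polynomials used in Gabidulin's codes [18]. The map $\phi_N(x)$ is additive in $x$ and $\mathbb F$-linear in $N$. For $N\ne0$ it has at most $2^{d-1}$ roots.

Identify $\mathbb F^d$ with $\mathbb F_4^{dm/2}$ as an $\mathbb F_4$-vector space, and let $s(N)\in\mathbb F_2^{dm/2}$ be the coordinatewise trace. Fix $\omega\in\mathbb F_4\setminus\mathbb F_2$. Since $\{1,\omega^{-1}\}$ is a basis of $\mathbb F_4$ over $\mathbb F_2$, the map $N\mapsto(s(N),s(\omega^{-1}N))$ is a bijection. Define

$$Y_1=(N,\ y+\phi_N(x)),\qquad Y_2=s(N),\qquad C=dm/2+m/4.$$

**A two-letter point.** Let $N,N',B,B'$ be independent and uniform. Take $U=(B,B',V)$, where $V=(V_1,V_2,V_3)$ and

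$$V_1=N+\omega N',\qquad V_2=x+x',\qquad V_3=y+\omega y'+\phi_{V_1}(x').$$

The map $(N,N',\Xi,\Xi')\mapsto(N,\Xi,V)$ is a bijection, and

$$[y+\phi_N(x)]+\omega[y'+\phi_{N'}(x')]=V_3+\phi_N(V_2).$$

Thus, given $V$, the output $Y_1$ is uniform and determines $Y_1'$. It follows that $I(V;Y_1,Y_1')=dm+m$.

The pair $(Z,Z')$ gives $2m$ bits about $V$ if neither letter has an erasure, and none otherwise. So $I(V;Z,Z')=m/2$, and the two-letter value of $\Gamma$ is $dm+m/2=2C$.

Given $U$, the variable $N$ is uniform and $N'=\omega^{-1}(N+V_1)$. Hence $(Y_2,Y_2')$ is uniform given $U$, and

$$H(Y_2,Y_2'|U)=H(Y_1,Y_1'|U)=dm.$$

The subtracted terms in (3a) and (3c) vanish, and $g_A(U)=2\iota+dm$ for every nonempty $A\subseteq\{1,2\}$. Therefore $(R_0,R_1,R_2)=(\iota+C,\,0,\,dm/2)$ lies in $\mathcal C_{\rm link}$. Its weighted sum is $\Omega+\mu m/4$, where now

$$\Omega=(1-\mu)(\iota+C)+\mu(\iota+dm)+\beta dm/2.$$

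**The one-letter bound.** Let $R\in\mathcal R_{\rm link}(P)$ with $P$ admissible. Then

$$\begin{aligned}
\lambda\cdot R&\le(1-\lambda_2)R_0+\beta(R_0+R_2)+\mu(R_0+R_1+R_2)\\
&\overset{(a)}\le(1-\mu)[I(U;Z)+C]+\beta H(Y_2|U)+\mu\big[I(U;Z|V)+H(Y_1|U)+I(V;Y_1)\big]\\
&\overset{(b)}\le(1-\mu)(\iota+C)+\mu(\iota+dm)+\beta H(Y_2|\Xi,V)+\mu\big[\tfrac12H(\Xi|V)-I(\Xi;Y_1|V)\big]+1.
\end{aligned}$$

Step (a) uses (3b) and (3d). Step (b) uses (16) twice, the bound $H(Y_1)\le dm+m$, and $H(Y_k|U)\le H(\Xi|U)+H(Y_k|\Xi,V)$ for $k=1,2$. The term $H(\Xi|U)$ is dropped because its total coefficient is $\lambda_2-1\le0$.

Let $\tilde N$ be a conditionally independent copy of $N$ given $(\Xi,V)$. Put $\tilde Y_1=(\tilde N,y+\phi_{\tilde N}(x))$ and $\delta=\mathbb P(\tilde N=N)$.

When $\tilde N\ne N$, the pair $(Y_1,\tilde Y_1)$ determines $\phi_{N+\tilde N}(x)$. It therefore leaves at most $2^{d-1}$ candidates for $\Xi$. Consequently,

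$$H(\Xi|V)\le I(\Xi;Y_1,\tilde Y_1|V)+d+2m\delta\le2I(\Xi;Y_1|V)+d+2m\delta.$$

On the other hand, $s(\tilde N)$ is a guess of $Y_2$, generated from $(\Xi,V)$, that is correct with probability at least $\delta$. Fano's inequality gives

$$H(Y_2|\Xi,V)\le1+(1-\delta)dm/2.$$

Substituting both bounds and using $d\ge2\mu/\beta$,

$$\lambda\cdot R\le\Omega+\delta m(\mu-\beta d/2)+d/2+2\le\Omega+d/2+2.$$

By (17), this is less than $\Omega+\mu m/4$. The proof of Theorem 1 is complete. ∎

## Appendix B: Proof of Theorem 2

Define a function on subsets of $\{0,\dots,K\}$ by

$$\rho^0_P(A)=H(Y_A|S),\qquad \rho_P^0(A\cup\{0\})=g_A(U),\qquad A\subseteq[K].$$

By (1), it is a conditional entropy function minus a modular function, so it is submodular. Cut functions are submodular too. Hence so is $\rho_P(\mathcal B)=\rho_P^0(\mathcal B)+c(\mathcal B\setminus\{0\})$, and

$$\mathcal R_{\rm conf}(P)=\mathcal E(\rho_P)\cap\mathbb R_+^{K+1}.$$

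### A. Achievability

Let $R\in\mathcal R_{\rm conf}(P)$ with $P$ admissible, and put

$$\sigma(A)=\min\{H(Y_A|S),\ g_A(U)-R_0\}.$$

This function is nondecreasing, and $\sigma(\emptyset)=0$ by (5b). It is submodular, being a partial minimum of the submodular function $\rho_P^0(\mathcal B)-R_0\mathbf 1\{0\in\mathcal B\}$.

We have $(R_1,\dots,R_K)\in\mathcal E(\sigma+c)$. By Fact 2(b) and (c), there are bases $r$ of $\sigma$ and $y$ of $c$ with $R_k\le r_k+y_k$ for all $k\in[K]$.

Since $r_k\ge\sigma([K])-\sigma([K]\setminus\{k\})\ge0$, the vector $(R_0,r)$ is nonnegative. It satisfies (14), so it can be delivered without cooperation.

By Fact 3, some feasible flow has net inflows $y$. Discard its cycles and decompose it into paths from nodes with $y_k<0$ to nodes with $y_k>0$. A node with $y_k<0$ must send rate $-y_k\le r_k$, which it takes from the bits it has decoded. After these bits are forwarded, Decoder $k$ holds a private message of rate $r_k+y_k\ge R_k$. Thus $R\in\mathcal C_{\rm conf}$.

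### B. Converse

Let $\mathcal E^*$ be the union of $\mathcal E(\rho_P)$ over all admissible $P$. It is closed by Remark 3, and it is preserved when coordinates are decreased.

It is also convex. If two PMFs are mixed and the mixing variable is appended to $U$, each value of $\rho_P$ is at least the corresponding average.

Let $R$ be achievable and $\lambda\ge0$. Put $\mathcal B_\theta=\{k:\lambda_k>\theta\}$. The sets $\mathcal B_\theta\setminus\{0\}$ form a chain. So (10) gives one admissible $P$ with $R_{\mathcal B_\theta}\le\rho_P(\mathcal B_\theta)$ for all $\theta\ge0$. By Fact 2(a),

$$\lambda\cdot R=\int_0^\infty R_{\mathcal B_\theta}\,d\theta\le\int_0^\infty\rho_P(\mathcal B_\theta)\,d\theta\le\sup_{x\in\mathcal E^*}\lambda\cdot x.$$

Any hyperplane strictly separating $R$ from $\mathcal E^*$ would have a nonnegative normal, so none exists. Hence $R\in\mathcal E^*$. Since $R\ge0$, it lies in $\mathcal R_{\rm conf}(P)$ for some admissible $P$. ∎

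## Appendix C: Proof of Theorem 3

Formula (7) has the form of the Dueck–Körner exponent [19]. We combine Lemma 2 with the change-of-measure method of [20]. As in Takeuchi and Watanabe [21], the violation of the Markov condition is charged to the exponent.

### A. Achievability

Let $(P,r)$ attain the minimum in (7). Consider a test channel with input $(U,X)$, deterministic outputs $f_k(X)$, and noisy output drawn from $P(z|u,x)$. For this channel $P$ is admissible.

Fix $\eta>0$. Appendices A-A and B-A give codes of rates $(1-\eta)r$ for the test channel. With probability $1-o(1)$, all decoders are correct and

$$\sum_{i=1}^n\log\frac{P(Z_i|U_i,X_i)}{W(Z_i|X_i)}\le n\big(D(P)+\eta\big).$$

The latter event may be included because it has probability $1-o(1)$ in the source model.

Send only $X^n$, over the true channel, and keep the same decoders. The success probability is then at least $(1-o(1))2^{-n(D(P)+\eta)}$.

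Now enlarge the message sets to rates $R$, and encode the added message tuples arbitrarily. The original tuples make up a fraction $2^{-n\sum_k(R_k-(1-\eta)r_k)+O(1)}$ of the total. Letting $\eta\to0$ gives $\limsup_n-\frac1n\log p_n(R)\le E(R)$.

### B. Converse

Fix a code with success probability $p>0$ and message sets $\mathcal M_k$. Let $\tilde{\mathbb P}$ be the law of $(M,Z^n)$ conditioned on success. All entropies and expectations below refer to $\tilde{\mathbb P}$. Define

$$r_k=\tfrac1nH(M_k|M_0,\dots,M_{k-1}),\qquad d=\tfrac1n\,\mathbb E\log\frac{\tilde{\mathbb P}(Z^n|M)}{W^n(Z^n|X^n)}.$$

The relative entropy of $\tilde{\mathbb P}$ with respect to the original law is $-\log p$. The chain rule gives

$$-\tfrac1n\log p=d+\sum_k\Big(\tfrac1n\log|\mathcal M_k|-r_k\Big)\ge d+\sum_k[R_k-r_k]^+.\tag{18}$$

Under $\tilde{\mathbb P}$ there are no errors, so Lemma 2 applies with $\epsilon=0$. Also, $r_{\mathcal B}\le\frac1nH(M_{\mathcal B})$ for every $\mathcal B$.

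In Lemma 2, $(U,X)$ is a function of $(\Theta,\tau,M,Z^{\tau-1})$. Hence every PMF that the lemma produces satisfies

$$\begin{aligned}
D(P)&=-H(Z|U,X)-\mathbb E\log W(Z|X)\\
&\le-\tfrac1n\sum_iH(Z_i|M,Z^{i-1})-\mathbb E\log W(Z|X)=d.
\end{aligned}$$

We claim that $r\in\mathcal R(P)$ for some $P$ with $D(P)\le d$. In the link model with $K=1$, this is exactly (9). In the conference model, repeat the separation argument of Appendix B-B with the family $\{P:D(P)\le d\}$ in place of the admissible PMFs. The resulting union is closed by Remark 3 and lower semicontinuity of $D$. It is convex because $D$ is affine under mixing when the mixing variable is appended to $U$.

The coordinatewise minimum of $r$ and $R$ also lies in $\mathcal R(P)$. So (18) gives $p\le2^{-nE(R)}$.

Finally, $E(R)=0$ exactly when $R\in\mathcal R(P)$ for some $P$ with $D(P)=0$, that is, for some admissible $P$. By Theorem 2, or by Appendix A-A and (9) in the link model with $K=1$, this means that $R$ is in the capacity region. ∎

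## References

[1] Z. Goldfeld, H. H. Permuter, and G. Kramer, "Duality of a source coding problem and the semi-deterministic broadcast channel with rate-limited cooperation," *IEEE Trans. Inf. Theory*, vol. 62, 2016. arXiv:1405.7812.

[2] R. Dabora and S. D. Servetto, "Broadcast channels with cooperating decoders," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[3] Y. Liang and G. Kramer, "Rate regions for relay broadcast channels," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] R. K. Farsani and W. Yu, "Capacity bounds for broadcast channels with bidirectional conferencing decoders," arXiv:2406.20019.

[5] N. Le Gouic, Y. Steinberg, and M. Wigger, "On the optimality of decode and forward for some cooperative broadcast channels," arXiv:2601.08592.

[6] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[7] S. I. Gelfand and M. S. Pinsker, "Capacity of a broadcast channel with one deterministic component," *Probl. Peredachi Inf.*, vol. 16, 1980.

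[8] A. Lapidoth and L. Wang, "The state-dependent semideterministic broadcast channel," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1111.1144.

[9] M. S. Pinsker, "Capacity of noiseless broadcast channels," *Probl. Peredachi Inf.*, vol. 14, 1978.

[10] S. Kannan, A. Raja, and P. Viswanath, "Approximately optimal wireless broadcasting," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] S. Hajizadeh and G. A. Hodtani, "Three-receiver broadcast channel with side information," arXiv:1212.3844.

[12] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

[13] C. T. Li, "First-order theory of probabilistic independence and single-letter characterizations of capacity regions," arXiv:2108.07324.

[14] F. Salek and G. Smith, "A single-letter characterization of the broadcast channel capacity region," arXiv:2612.20853.

[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1203.0730.

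[16] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[17] C. Nair, L. Xia, and M. Yazdanpanah, "Sub-optimality of Han–Kobayashi achievable region for interference channels," in *Proc. IEEE ISIT*, 2015.

[18] E. M. Gabidulin, "Theory of codes with maximum rank distance," *Probl. Peredachi Inf.*, vol. 21, 1985.

[19] G. Dueck and J. Körner, "Reliability function of a discrete memoryless channel at rates above capacity," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[20] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[21] D. Takeuchi and S. Watanabe, "Tight exponential strong converse for source coding problem with encoded side information," arXiv:2209.10275.
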